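\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Vertex operators for the Riemann type hierarchy]{A vertex operator representation of solutions to the Riemann type hydrodynamical equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex operator representation of nondegenerate solutions to the Riemann type equation $D_t^Nu=0$ is constructed for every $N\ge2$, together with the infinite hierarchy of local commuting flows that generates it. For periodic solutions the vertex series is shown to be the asymptotic expansion of commuting isospectral B\"acklund transformations, and to converge exactly for finite-gap data.
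\end{abstract}

\maketitle

\section{Introduction}

Since Riemann's work on plane waves in a gas, one-dimensional hydrodynamical systems have been studied mainly along their characteristics \cite{Wh}. The Gurevich--Zybin system \cite{GZ} was linearized in this way in \cite{Pav}. It is the case $N=2$ of the Riemann type hierarchy
\begin{equation}\label{R}
D_t^Nu=0,\qquad D_t:=\partial/\partial t+u\,\partial/\partial x,
\end{equation}
proposed by Holm and Pavlov (see \cite{GPPP}). Lax type representations of \eqref{R} were found for $N\le4$ in \cite{PAPP} and for all $N$ in \cite{Po,PAPP2}. Conserved densities containing arbitrary functions were found for $N\le4$ in \cite{GTLF}. Following the AKNS scheme of \cite{BP}, the authors of \cite{PBGP} wrote the two formal Riccati solutions of the $N=2$ spectral problem as vertex operator shifts of $u_x\pm(u_x^2-2(D_tu)_x)^{1/2}$, and suggested an extension to $N\ge3$. To our knowledge this extension has not been carried out.

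In this work we construct the representation for every $N\ge2$ (Propositions \ref{P1} and \ref{P2}). It rests on a new rank one spectral problem, obtained by factorizing the Jacobian of the characteristic flow. For $N=2$ it gives the formula of \cite{PBGP} with one necessary correction: the vertex operator also moves the point $x$. We then pass from formal series to functions. On smooth periodic solutions the vertex operator has a canonical sum, which is a B\"acklund transformation of \eqref{R} (Proposition \ref{P3}). The series themselves converge precisely for finite-gap data (Proposition \ref{P4}).

Several of the tools are known. The operator \eqref{K} below defines a rational reduction of the KP hierarchy in the sense of \cite{Kr}. Squared eigenfunction potentials and their Miwa shifts are due to \cite{Oe,ANP}, and functional representations of the AKNS hierarchy to \cite{Ve}. For even $N$ our flows are linear images of curve flows of the type studied in \cite{LP}. Darboux transforms of space curves are related to commuting flows in \cite{CKPP}. For Lax operators with regular semisimple leading term, formal and true Floquet solutions are compared in \cite{Sch}, and in that setting, which covers $N=2$, the link between convergence and finite genus is familiar. For $N\ge3$ our leading term is not of this kind.

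\section{A vertex operator analysis}

We begin with the spectral problem. Let $N\ge2$, put $u_0:=x$ and $u_{i+1}:=D_tu_i$, so that $u_1=u$, and define
\begin{equation}\label{X}
X(s):=\sum_{i=0}^Nu_i\frac{s^i}{i!},\qquad J(s):=X_x(s),\qquad E:=\frac d{ds}.
\end{equation}
Equation \eqref{R} reads $D_tX=EX$. Thus, along a characteristic, evolution over a time $t$ is the substitution $s\to s+t$.

Set $m:=\lceil N/2\rceil$ and $k:=2m+1-N$, so that $k=1$ for even $N$ and $k=2$ for odd $N$. Let $W$ be the space of polynomials in $s$ of degree at most $m$, with the classical apolar pairing
\begin{equation}\label{pair}
\langle q,p\rangle:=\sum_{i=0}^m(-1)^i(E^iq)(E^{m-i}p).
\end{equation}
The sum does not depend on $s$, so this nondegenerate pairing is invariant under shifts of $s$. We identify $p\otimes q$ with the operator $f\mapsto\langle q,f\rangle p$ and define a linear map from $\operatorname{End}W$ to the polynomials of degree at most $N$ by
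\[
\Theta(p\otimes q):=(E^{k-1}p)\,q .
\]
It satisfies $\Theta[E,A]=E\,\Theta A$.

Let $\mathcal C$ be the cone of nonzero tensors $p\otimes q$, subject to $\langle q,p\rangle=0$ if $k=2$. Call $p\otimes q\in\mathcal C$ \emph{regular} if $P:=E^{k-1}p$ and $q$, taken with the formal degrees $N-m$ and $m$, have nonzero resultant and, for $k=2$, if moreover $\deg q=m$. At a regular point $\Theta|_{\mathcal C}$ is locally invertible. Indeed, by Sylvester's criterion $Pq$ determines $P\otimes q$ locally. For $k=2$ the constant term of $p$ is then fixed by $\langle q,p\rangle=0$, because $\langle q,1\rangle\neq0$.

We call the data $u_1,\dots,u_N$ \emph{admissible} if a smooth regular factorization has been chosen with
\begin{equation}\label{adm}
J=\Theta(p\otimes q),\qquad \kappa:=\langle\partial_x^{k-1}q,p\rangle\ne0 .
\end{equation}
If $J$ has $N$ simple roots, every splitting of them into groups of $N-m$ and $m$ gives a regular factorization, and $\kappa\neq0$ is a generic condition. The statements of this section are identities between jets, so complex factorizations are allowed.

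The form $\kappa\,dx^k$ is unchanged by a gauge transformation $(p,q)\to(p/a,aq)$ with a scalar function $a$, by a change of parameter on the curve $X$, and by a shift of $s$. Hence $dy:=\kappa^{1/k}dx$ is carried along the characteristics, and $\partial:=\partial/\partial y=\kappa^{-1/k}\partial_x$ commutes with $D_t$. From now on we rescale $p$ so that
\begin{equation}\label{norm}
\partial X=\Theta A,\qquad A:=p\otimes q,\qquad \langle\partial^{k-1}q,p\rangle=1 .
\end{equation}
At fixed $y$ we may take $D_tp=Ep$ and $D_tq=Eq$. Then $D_tA=[E,A]$, which is the compatibility condition of the Lax type pair
\begin{equation}\label{Lax}
\partial f=\lambda Af,\qquad D_tf=Ef,\qquad f\in W .
\end{equation}
A \emph{local function} is a function of finitely many of $X,\partial X,\dots$, or equivalently of $x$, the $u_i$ and finitely many of their $x$-derivatives. The entries of $A$ are local functions.

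To obtain the higher flows, let $p^i$ and $q_i$ be the components of $p$ and $q$ in dual bases, and consider the pseudodifferential operator
\begin{equation}\label{K}
K:=\sum_iq_i\,\partial^{-1}p^i=\sum_{r\ge0}(-1)^r\langle q,\partial^rp\rangle\,\partial^{-r-1}=\partial^{-k}+\cdots .
\end{equation}
Let $L=\partial+l_0+\cdots$ satisfy $L^{-k}=K$, and let $B_j:=(L^j)_+$ be the differential part of $L^j$. By the Lagrange identity there is a bilinear differential expression $G_j$ in $p$ and $q$ with
\begin{equation}\label{G}
\partial G_j=p\otimes B_jq-B_j^*p\otimes q .
\end{equation}
We shall repeatedly use the following fact, which is seen by inspecting the terms of highest order:
\begin{itemize}
\item[$(*)$] if a finite sum $\sum c_{ab}\,\partial^a\phi^*\,\partial^b\phi$ has zero derivative for all functions $\phi^*,\phi$, then it is zero.
\end{itemize}
A gauge transformation replaces $B_j$ by $aB_ja^{-1}$, so by $(*)$ it does not change $G_j$. Thus $G_j$ is a local function, and $G_1=A$. Define derivations commuting with $\partial$ by
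\begin{equation}\label{D}
D_jq:=B_jq,\qquad D_jp:=-B_j^*p,\qquad D_jX:=\Theta G_j,\qquad j\ge1 .
\end{equation}
The first two formulas give $D_jK=[B_j,K]_-$. Since $[B_j,K]=-[(L^j)_-,K]$ has order at most $-k-2$, we get $D_jK=[B_j,K]$. So $D_j$ preserves the cone $\mathcal C$ and the normalization in \eqref{norm}, and $L$ obeys the KP hierarchy $D_jL=[B_j,L]$. Also $D_jA=\partial G_j$, which agrees with the third formula.

Like $D_t$, the $D_j$ are material derivatives. We write
\begin{equation}\label{flows}
D_j=\frac{\partial}{\partial t_j}+\sigma_j\partial_x,\qquad \sigma_j:=(\Theta G_j)(0),\qquad
\sum_{i=1}^N\frac{\partial u_i}{\partial t_j}\frac{s^i}{i!}=\Theta G_j-\sigma_jJ .
\end{equation}
The right-hand side contains only $x$-derivatives of the $u_i$, so it is periodic for periodically factorized data. On local functions $D_1=\partial$, and the flow $t_1$ is trivial.

\begin{proposition}\label{P1}
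For every $N\ge2$ the derivations $D_j$ commute with each other and with $D_t$. The flows \eqref{flows} with $j\ge2$ are linearly independent, mutually commuting local symmetries of \eqref{R}.
\end{proposition}

\begin{proof}
By the Zakharov--Shabat equations of the KP hierarchy \cite{Di}, the $D_j$ commute on arbitrary functions $\phi,\phi^*$ that evolve as $q,p$ do in \eqref{D}. Hence $(*)$ gives $D_iG_j=D_jG_i$. The invariance of \eqref{pair} gives $D_tK=0$, so $D_tG_j=[E,G_j]$ and $[D_t,D_j]X=0$.

Since $[D_j,\partial_x]=-\sigma_{j,x}\partial_x$, the derivation $\partial/\partial t_j$ commutes with $\partial_x$. The commutator of any two of $\partial/\partial t,\partial/\partial t_2,\dots$ is a multiple of $\partial_x$ and annihilates $x$, so it vanishes.

Suppose that a finite combination $\sum_{j\ge2}c_j\,\partial/\partial t_j$ vanishes on some data. Then $\sum c_j\Theta G_j=c\,\partial X$ for a function $c$. Differentiating, and using that $\Theta$ is injective on the tangent spaces of $\mathcal C$, we obtain $\sum c_jD_jA=\partial(cA)$. The variation $\partial(cA)$ changes $\langle\partial^{k-1}q,p\rangle$ by $k\,\partial c$. Therefore
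\begin{equation}\label{stat}
\sum_{j\ge2}c_jD_jA=c\,\partial A,\qquad c=\mathrm{const}.
\end{equation}
Now take dual bases $e_i,e^i$, a function $\phi$ with $\phi(0)=\partial\phi(0)=0$, and
\[
p=e_0,\quad q=e^0+\phi e^1\quad(k=1);\qquad p=e_0-ye_1,\quad q=ye^0+e^1+\phi e^2\quad(k=2).
\]
This is possible since $m\ge k$, and the bases can be chosen so that $A(0)$ is any given admissible value. Here $K=\partial^{-k}$ and $B_j=\partial^j$. The $e_0\otimes e^k$ component of \eqref{stat} at $y=0$ reads $\sum c_j\partial^j\phi(0)=0$. This holds for all such $\phi$ only if all $c_j$ vanish.
\end{proof}

Put $\lambda=z^k$. If $f$ solves $\partial f=\lambda Af$, then $h:=\lambda^{-1}f/\langle q,f\rangle$ and $\chi:=\partial\log\langle q,f\rangle$ solve the Riccati system
\begin{equation}\label{Ric}
\partial h+\chi h=p,\qquad\langle q,h\rangle=z^{-k}.
\end{equation}
Conversely, \eqref{Ric} gives the solution $f=h\exp\int\chi\,dy$. The \emph{duality} $(p,q,\partial)\to(q,p,-\partial)$, with the pairing transposed, preserves the normalization and turns \eqref{Ric} into
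\begin{equation}\label{Ricd}
-\partial g+\tilde\chi g=q,\qquad\langle g,p\rangle=z^{-k}.
\end{equation}
For any vector function $r$, the first equation of \eqref{Ric} gives
\begin{equation}\label{id}
(\partial+\chi)\langle r,h\rangle=\langle\partial r,h\rangle+\langle r,p\rangle .
\end{equation}
Take $r=q$ and, if $k=2$, also $r=\partial q$. With $\varepsilon:=1/z$, $H:=zh$ and $\eta:=\chi-z$ we find
\begin{equation}\label{S}
(1+\varepsilon\partial)H=p-\varepsilon\eta H,\qquad
\begin{cases}\eta=\langle\partial q,H\rangle,&k=1,\\
(2+\varepsilon\partial)\eta=\langle\partial^2q,H\rangle-\varepsilon\eta^2,&k=2.\end{cases}
\end{equation}
Conversely, \eqref{S} implies \eqref{Ric} whenever $\partial+\chi$ is injective. Indeed, by \eqref{id} this operator annihilates first $\langle\partial q,h\rangle-\chi/\lambda$, if $k=2$, and then $\langle q,h\rangle-1/\lambda$.

The system \eqref{S} is solved recursively in powers of $\varepsilon$. So \eqref{Ric} has a unique formal solution with $h=p/z+\cdots$ and $\chi=z+\cdots$, and its coefficients are differential polynomials in $p,q$. The same holds for $g=q/z+\cdots$ and $\tilde\chi=z+\cdots$. The tensors $h\otimes q$ and $p\otimes g$ are gauge invariant. We now introduce the vertex operators
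\begin{equation}\label{V}
\mathcal X_z^{\pm}:=\exp\Big(\pm\sum_{j\ge1}\frac{D_j}{jz^j}\Big).
\end{equation}

\begin{proposition}\label{P2}
For every $N\ge2$ and all admissible data,
\begin{align}
\mathcal X_z^-X&=X-\Theta(h\otimes q),&\mathcal X_z^-A&=h\otimes(\chi q-\partial q),\label{V1}\\
\mathcal X_z^+X&=X+\Theta(p\otimes g),&\mathcal X_z^+A&=(\tilde\chi p+\partial p)\otimes g.\label{V2}
\end{align}
In particular, up to scalar factors, the Riccati solutions $h$ and $g$ are the shifts $\mathcal X_z^-p$ and $\mathcal X_z^+q$ of the two factors of the Jacobian.
\end{proposition}

\begin{proof}
Fix a point and choose near it a gauge with $l_0=0$. The Taylor series $\exp(\sum y_jD_j)$ turn $L,p,q,X$ into power series in $\mathbf y=(y_1,y_2,\dots)$, with $D_j=\partial/\partial y_j$ and $D_1=\partial$. Then $\mathcal X_z^\pm$ is the shift of $\mathbf y$ by $\pm[z^{-1}]$, where $[z^{-1}]_j:=1/(jz^j)$.

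By Sato's theorem \cite{Di} there is a tau function $\tau$ such that, with $\tau_z:=\mathcal X_z^-\tau$, the series $\psi(z):=e^{\sum y_jz^j}\tau_z/\tau$ satisfies $L\psi=z\psi$ and $D_j\psi=B_j\psi$. The differential Fay identity (see \cite[Section 3]{ANP}) states that
\[
\partial\log\frac{\tau_z}{\tau_\zeta}=(z-\zeta)\Big(\frac{\tau\,\mathcal X_z^-\tau_\zeta}{\tau_z\tau_\zeta}-1\Big).
\]
With $\chi:=\partial\log\psi(z)$, this is the formula
\begin{equation}\label{M1}
z\,\mathcal X_z^-\phi=(\chi-\partial)\phi
\end{equation}
for $\phi=\psi(\zeta)$. On solutions of $D_j\phi=B_j\phi$, each coefficient of either side is a differential operator applied to $\phi$. A differential operator annihilating $\psi(\zeta)$ is zero, so \eqref{M1} holds for all such $\phi$.

The same argument for the tau function $\tau(-\mathbf y)$ gives $z\mathcal X_z^+\phi^*=(\mathcal X_z^+\chi+\partial)\phi^*$ whenever $D_j\phi^*=-B_j^*\phi^*$. Equivalently,
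\begin{equation}\label{M2}
(\partial+\chi)\,\mathcal X_z^-\phi^*=z\phi^* .
\end{equation}
Let $\Omega$ satisfy $D_j\Omega=G_j(\phi^*,\phi)$. By \eqref{M1} and \eqref{M2}, the series $\mathcal X_z^-\Omega-\Omega+z^{-1}(\mathcal X_z^-\phi^*)\phi$ has zero derivative. Its coefficients are bilinear differential expressions in $\phi^*,\phi$, so it vanishes by $(*)$.

Apply these formulas to the components of $p$ and $q$. By \eqref{M2}, $h:=z^{-1}\mathcal X_z^-p$ satisfies $\partial h+\chi h=p$. Since $\partial+\chi=\psi^{-1}\partial\,\psi$, we also have $\langle q,h\rangle=\psi^{-1}K\psi=z^{-k}$. So $(h,\chi)$ is the formal solution of \eqref{Ric}. Choose $\Gamma$ with $D_j\Gamma=G_j$ and $\Theta\Gamma=X$. Then
\begin{equation}\label{M3}
\mathcal X_z^-\Gamma=\Gamma-h\otimes q,\qquad \mathcal X_z^+\Gamma=\Gamma+p\otimes g,\qquad g:=z^{-1}\mathcal X_z^+q ,
\end{equation}
where the second formula is $\mathcal X_z^+$ applied to the first. Applying $\mathcal X_z^+$ to \eqref{M1} and to $\langle q,h\rangle=z^{-k}$ shows that $g$ and $\tilde\chi:=\mathcal X_z^+\chi$ solve \eqref{Ricd}. Finally, applying $\Theta$ and $\partial$ to \eqref{M3} gives \eqref{V1} and \eqref{V2}.
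\end{proof}

On a formal solution of \eqref{flows}, with $\mathbf t=(t_2,t_3,\dots)$, the operator \eqref{V} acts as the substitution
\[
(x,\mathbf t)\to(x^\pm,\mathbf t\pm[z^{-1}]),\qquad x^\pm:=\mathcal X_z^\pm x .
\]
The flows can be written explicitly. For instance, $G_2=p\otimes\partial q-\partial p\otimes q+2l_0A$. If $J=Pq$ with $P(0)=q(0)=1$, this gives
\[
\sum_{i=1}^N\frac{\partial u_i}{\partial t_2}\frac{s^i}{i!}=\kappa^{-2/k}(Pq_x-P_xq).
\]
For $N=3$, with $P=1+as$ and $q=1+b_1s+b_2s^2$, we have $\kappa=(b_1-a)b_{2,x}/b_2-b_{1,x}$ and
\[
u_{1,t_2}=\frac{(b_1-a)_x}{\kappa},\qquad u_{2,t_2}=\frac{2(b_{2,x}+ab_{1,x}-a_xb_1)}{\kappa},\qquad u_{3,t_2}=\frac{6(ab_{2,x}-a_xb_2)}{\kappa}.
\]

\begin{remark}
Let $N=2$, $v:=u_2$, $\varphi:=(u_x^2-2v_x)^{1/2}$ and $\alpha,\beta:=u_x\pm\varphi$. Then $J=(1+\alpha s/2)(1+\beta s/2)$ and $\kappa=\varphi$. If $f=f_0+f_1s$ solves \eqref{Lax}, then $e^{-\lambda y/2}(2f_1,\lambda f_0)^\top$ solves the spectral problem of \cite{PBGP} with the parameter $-\lambda$. The two formal solutions $\tilde\alpha,\tilde\beta$ of its Riccati equation $2w_x=z(\alpha-w)(w-\beta)$ are, by Proposition \ref{P2},
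\begin{align*}
\tilde\alpha&=\alpha(x^-,\mathbf t-[z^{-1}]),& x^-&=x-\frac{2}{z(\tilde\alpha-\beta)},\\
\tilde\beta&=\beta(x^+,\mathbf t+[z^{-1}]),& x^+&=x+\frac{2}{z(\alpha-\tilde\beta)}.
\end{align*}
In \cite{PBGP} the shift is taken at fixed $x$, which leads to the flow $u_{xt_1}=-u_{xx}/\varphi$. That flow does not preserve periodicity. For $u_x=\sqrt{2+\delta^2}\sin x$ and $\varphi=1+\delta\cos x$ with $0<\delta<1$, both $u$ and $v$ are periodic, but $\oint u_{xx}\varphi^{-1}dx\ne0$. So the displacement of $x$ cannot be omitted.
\end{remark}

\section{A monodromy matrix analysis}

Let $M_N$ be the set of smooth real $2\pi$-periodic data $u_1,\dots,u_N$ with a real periodic admissible factorization such that $\kappa>0$. These conditions are open, and they persist under \eqref{R} as long as the solution is smooth.

\begin{lemma}
$M_N$ is nonempty for every $N\ge2$.
\end{lemma}

\begin{proof}
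Let $U\subset\mathbb R^N$ be the open connected set of the nonconstant coefficients of $\prod_{i=1}^N(1+a_is)$, where $a_1<\dots<a_N$ and $a_m<0$. Take for $q$ the product of the first $m$ factors. This factorization is regular. If $k=1$, then $\kappa$ is the permanent of the matrix $(a_i-a_j)_{i>m\ge j}$, so it is positive. If $k=2$, then $\kappa\,dx=\langle dq,p\rangle$. This is a contact form on $U$, since it is locally the canonical contact form of the manifold $\{([q],[p]):\langle q,p\rangle=0\}$.

The closure of $U$ contains all products in which $N-1$ of the $a_i$ are nonpositive and the remaining one is arbitrary. A nonzero linear functional is affine in that remaining variable, with a slope that is not identically zero. Hence $U$ lies in no half-space, and finitely many points of $U$ contain the origin in the interior of their convex hull.

Choose a smooth closed curve in $U$ through these points. For $k=2$ we can choose it with $\kappa>0$. Indeed, a Darboux chart contains a transverse circle, and the contact diffeomorphisms of a connected contact manifold act transitively on tuples of distinct points \cite{MV}.

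As in one-dimensional convex integration, the means of this curve with respect to smooth positive weights form a convex set that is dense in its convex hull. This set therefore contains the origin. So after an orientation preserving reparametrization the curve has mean zero, and its integral is an element of $M_N$.
\end{proof}

For data in $M_N$ we take $p,q$ periodic in $y$, with period $\ell:=\oint dy$. Let $F(y,\lambda)$ be the fundamental matrix of $\partial f=\lambda Af$ with $F(0,\lambda)=\mathbf I$, and let $S(\lambda):=F(\ell,\lambda)$ be the monodromy matrix. We identify the data with the curve $y\mapsto X$.

\begin{proposition}\label{P3}
Let $X\in M_N$. For all sufficiently large $z,\zeta>0$ the following hold.
\begin{enumerate}
\item[(a)] $S(z^k)$ has a simple eigenvalue that exceeds all the others in modulus. Its Floquet solution $f$ has $\langle q,f\rangle\ne0$ everywhere, and
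\[
\mathcal B_zX:=X-\frac{\Theta(f\otimes q)}{z^k\langle q,f\rangle}
\]
again belongs to $M_N$.
\item[(b)] As $z\to+\infty$, the series $\mathcal X_z^-X$ is the asymptotic expansion of $\mathcal B_zX$, to all orders and uniformly with all $y$-derivatives.
\item[(c)] $\mathcal B_z$ preserves the eigenvalues of $S(\mu)$ for all $\mu\in\mathbb C$, and $\mathcal B_z\mathcal B_\zeta X=\mathcal B_\zeta\mathcal B_zX$. It has an inverse with the asymptotic expansion $\mathcal X_z^+$.
\item[(d)] If $X$ is a smooth solution of \eqref{R} on a compact time interval, then so is $\mathcal B_zX$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $c>0$ and real $\varepsilon\neq0$, the operator $(c+\varepsilon\partial)^{-1}$ on periodic functions is a convolution with a positive kernel of mass $1/c$. So it has norm at most $1/c$ in every $C^r$. Solve the first equation of \eqref{S} for $H$ and insert the result into the term of the second that is linear in $H$. For $V=(H,\eta)$ we obtain
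\[
V=V_\varepsilon+\varepsilon\,\mathcal Q_\varepsilon(V),
\]
where $V_\varepsilon$ and the quadratic map $\mathcal Q_\varepsilon$ are bounded in $C^r$ uniformly in $\varepsilon$.

On any large ball this is a contraction for small $\varepsilon$. The fixed point in $C^0$ is smooth by \eqref{S}, and it coincides with the fixed point in $C^r$ once $\varepsilon$ is small enough. The formal solution truncated at order $n$ has a residual $O(\varepsilon^{n+1})$, so it differs from the fixed point by $O(\varepsilon^{n+1})$ in $C^r$. As $\chi>0$, the operator $\partial+\chi$ is injective on periodic functions. We have thus found a periodic solution $(h,\chi)$ of \eqref{Ric} that is asymptotic to the formal one. It gives a Floquet solution with the multiplier $\exp\oint\chi\,dy=e^{z\ell+O(1)}$.

Put $\hat q:=\chi q-\partial q$ and $\hat A:=h\otimes\hat q=A-\partial(h\otimes q)$. By \eqref{id}, $\langle\hat q,h\rangle=\langle q,p\rangle$. For $k=2$ this gives $\langle\partial\hat q,h\rangle=-\langle\hat q,p\rangle=1$. So $\hat A$ lies in $\mathcal C$ and has the normalization \eqref{norm} with the same $y$. Moreover $(zh,\hat q/z)\to(p,q)$ in $C^\infty$, so $X-\Theta(h\otimes q)\in M_N$ for large $z$.

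Let $\partial f=\mu Af$ and $\hat f:=T(\mu)f$, where $T(\mu):=\mathbf I-\mu\,h\otimes q$. A direct calculation with \eqref{Ric} gives
\begin{equation}\label{T}
\langle\hat q,\hat f\rangle=(\chi-\partial)\langle q,f\rangle,\qquad\partial\hat f=\mu\hat A\hat f,\qquad\det T(\mu)=1-\mu/\lambda .
\end{equation}
Hence the two monodromy matrices are conjugate for $\mu\ne\lambda$. By continuity they have the same characteristic polynomial for all $\mu$.

The matrix $T(\lambda)$ has the kernel spanned by $h$ and the image $\{\langle q,\cdot\rangle=0\}$. So the remaining multipliers at $\lambda$ are those of the system
\[
\partial\hat f=-\lambda h\,b,\qquad b:=\langle\partial q,\hat f\rangle,
\]
on this image. For $k=1$ its coefficients are bounded, since $\lambda h=H$. For $k=2$ put $\xi:=\hat f-bp$. Using $\lambda\langle\partial q,h\rangle=\chi$ we get
\[
\partial b=-\chi b+\langle\partial^2q,\hat f\rangle,\qquad
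\partial\xi=b\big(z(p-H)+\eta p-\partial p\big)-\langle\partial^2q,\hat f\rangle p .
\]
As $p-H=O(1/z)$ and $\chi>0$, it follows that $\partial(|b|^2+|\xi|^2)\le C(|b|^2+|\xi|^2)$ with $C$ independent of $z$. In both cases the remaining multipliers are bounded. This proves (a), and (b) follows from Proposition \ref{P2}.

These estimates are uniform when $p,q$ are bounded in a suitable $C^r$ and stay near the given pair. So (a) applies to $\mathcal B_zX$ for all large $z$ and $\zeta$. Let $\zeta\neq z$ and $\mu=\zeta^k$, and mark the Riccati solutions by subscripts. Since $T(\mu)$ conjugates the monodromy matrices, it takes the dominant Floquet solution to the dominant one. By \eqref{T},
\[
T(\mu)h_\zeta=h_\zeta-h_z,\qquad\langle\hat q,h_\zeta-h_z\rangle=(\chi_z-\chi_\zeta)/\mu ,
\]
and the last expression has no zeros by (a). Therefore
\[
\mathcal B_\zeta\mathcal B_zX=X-\Theta\,\frac{(\chi_zh_\zeta-\chi_\zeta h_z)\otimes q-(h_\zeta-h_z)\otimes\partial q}{\chi_z-\chi_\zeta},
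\]
which is symmetric in $z$ and $\zeta$.

By duality, \eqref{Ricd} also has a periodic solution, and $X\mapsto X+\Theta(p\otimes g)$ is asymptotic to $\mathcal X_z^+$. For the pair $(zh,\hat q/z)$ the system \eqref{Ricd} is solved by $g=q/z$ and $\tilde\chi=\chi$. By uniqueness in the ball this is the solution just constructed, and it returns $X$. The opposite composition is treated dually. This proves (c).

Finally, at fixed $y$ the time evolution shifts $s$ in $X,p,q$. By the invariance of \eqref{pair} it shifts $s$ in the dominant Floquet solution, and hence in $\mathcal B_zX$. By (b), for large $z$ this curve is a graph over its $x$-coordinate on the whole compact time interval. This proves (d).
\end{proof}

\section{A convergence analysis}

We first express the generating series $\mathcal G(z):=\sum_{j\ge1}G_jz^{-j}$ through the formal solutions $h$ and $g$. Applying $z\partial_z$ to \eqref{M3} gives
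\[
\mathcal X_z^-\mathcal G=-z\,\partial_zh\otimes q,\qquad\mathcal X_z^+\mathcal G=-z\,p\otimes\partial_zg .
\]
So $\mathcal G$ is proportional to $h\otimes g$, and its trace is $-z\partial_z\langle q,h\rangle=kz^{-k}$. Since $G_1=A$, we obtain
\begin{equation}\label{Pi}
\mathcal G=kz^{-k}\Pi(z),\qquad\Pi(z):=\frac{h\otimes g}{\langle g,h\rangle},\qquad\langle g,h\rangle=kz^{-k-1}\big(1+O(1/z)\big).
\end{equation}
By \eqref{Ric} and \eqref{Ricd}, the projector $\Pi$ solves the equation
\begin{equation}\label{Nov}
\partial Y=\lambda[A,Y].
\end{equation}
For $k=2$ the series $\langle g(z),h(-z)\rangle$ is annihilated by $\partial-\tilde\chi(z)+\chi(-z)=\partial-2z+O(1)$. It therefore vanishes, and $\Pi(z)\Pi(-z)=0$. Below, sums over $\zeta$ run over the $k$ roots of $\zeta^k=\lambda$. By \eqref{Pi},
\begin{equation}\label{Gs}
\mathcal G_*(y,\lambda):=\sum_{r\ge0}G_{1+rk}\lambda^{-r}=\sum_\zeta\zeta^{1-k}\Pi(\zeta).
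\end{equation}
We call data \emph{finite-gap} if they are stationary for a nonzero finite linear combination of the flows $t_{1+rk}$, $r\ge1$.

\begin{proposition}\label{P4}
Let $X\in M_N$. Both series $\mathcal X_z^\pm X$ converge for large $|z|$, uniformly in $y$, if and only if $X$ is finite-gap. In that case the $u_i$ are real analytic. In particular, for all non-analytic data at least one of the two series fails to converge in this sense.
\end{proposition}

\begin{proof}
By \eqref{V1} and \eqref{V2}, the two series converge if and only if $h$ and $g$ do. For $k=2$ the constant term of $h$ is recovered from $\langle q,h\rangle=z^{-2}$. By \eqref{id}, \eqref{Ric} and their duals, the series $\chi,\tilde\chi,\partial h,\partial g$ then converge too.

\emph{Sufficiency.} By \eqref{stat} there is a polynomial $c(\lambda)=\sum c_r\lambda^r\ne0$ with $\sum c_r\partial G_{1+rk}=0$. Let $Y:=(c\,\mathcal G_*)_+$ be the polynomial part in $\lambda$. Since $\mathcal G_*$ solves \eqref{Nov},
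\[
\partial Y-\lambda[A,Y]=\sum c_r\partial G_{1+rk}=0 .
\]
The leading coefficient of $Y$ is a nonzero constant multiple of $A$. So \eqref{Nov} is an autonomous polynomial system for the coefficients of $Y$, and the data are analytic.

The vector $v=Yh$ solves $\partial v+\chi v=\lambda Av$. Hence $\langle q,v\rangle\exp\int\chi\,dy$ is a formal eigenfunction of $K$ with the eigenvalue $z^{-k}$. Such eigenfunctions are unique up to a constant Laurent series, as one sees by conjugating $K$ to $\partial^{-k}$. Thus $\langle q,v\rangle$ is constant, and $v=\nu(z)h$ for a Laurent series $\nu$. The dual statement holds for $g$, so $Y$ commutes with each $\Pi(\zeta)$.

Now $Y=c\,\mathcal G_*+O(1/\lambda)$. So $Y$ has the eigenvalues $\nu(\zeta)=c(\lambda)\zeta^{1-k}+O(1/\lambda)$, and all its other eigenvalues are $O(1/\lambda)$. Therefore $\nu(z)$ is a simple root of $\det(w-Y)$. This determinant is a polynomial in $w$ and $\lambda$ that does not depend on $y$. So $\nu$ is algebraic and hence convergent. With $\Delta(w):=\det(w-Y)/(w-\nu)$ we have $\Pi=\Delta(Y)/\Delta(\nu)$, which converges uniformly in $y$. By \eqref{Pi},
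\[
h=z^{-k}\frac{\Pi p}{\langle q,\Pi p\rangle},\qquad\langle q,\Pi p\rangle=k^{-1}z^{1-k}\big(1+O(1/z)\big).
\]
So $h$ converges uniformly, and by duality so does $g$.

\emph{Necessity.} For large $|\lambda|$ the $\Pi(y,\zeta)$ are now true projectors, periodic in $y$ and solving \eqref{Nov}. Put $\Pi_0:=\mathbf I-\sum_\zeta\Pi(\zeta)$. A solution $f$ of $\partial f=\lambda Af$ in the image of $\Pi_0$ satisfies $\langle g(\zeta),f\rangle=0$ for each $\zeta$. Since $q-k^{-1}\sum_\zeta\zeta g(\zeta)=O(1/\lambda)$, it satisfies $|\partial f|\le C|f|$ with $C$ independent of $\lambda$. Consequently $F(y)\Pi_0(0)$ and $F(y)^{-1}\Pi_0(y)$ grow at most polynomially in $\lambda$, for $0\le y\le\ell$. In particular, $S_0:=S\,\Pi_0(0)$ is meromorphic at $\lambda=\infty$, and
\[
S=S_0+\sum_\zeta e^{\zeta\ell+O(1)}\,\Pi(0,\zeta).
\]

The eigenvalues of $S$ on the image of $\Pi_0(0)$ stay bounded away from $0$ and $\infty$. So for large positive $\lambda$ the commutant $Z(\lambda)$ of $S(\lambda)$ is the common commutant of $S_0$ and $\mathcal G_*(0,\lambda)$. As $S$ is entire, the generic commutant defines a holomorphic map from $\mathbb C$ to a Grassmannian. The second description extends this map holomorphically to $\lambda=\infty$. The map is therefore rational, and $Z(\lambda)$ has, for generic $\lambda$, a basis of polynomial matrices $Y_1,\dots,Y_d$.

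Write $\mathcal G_*(0,\lambda)=\sum a_iY_i$ with $a_i$ meromorphic at infinity. For any $n$, the conditions $ca_i-(ca_i)_+=O(\lambda^{-n})$ are finitely many linear conditions on a polynomial $c$, so they have a nonzero solution. Multiplying it by $\lambda$, we obtain for any $n$ a polynomial $c\ne0$ and a polynomial matrix $Y^0$ commuting with $S$, both vanishing at $\lambda=0$, such that
\[
R:=c\,\mathcal G_*(0,\lambda)-Y^0=O(\lambda^{-n}).
\]
The matrix $R$ commutes with the projectors, so
\[
FRF^{-1}=\sum_\zeta\operatorname{tr}\big(R\,\Pi(0,\zeta)\big)\Pi(y,\zeta)+F\,\Pi_0(0)\,R\,F^{-1}\Pi_0(y).
\]
For $n$ large this is $O(1/\lambda)$. Thus the entire function $FY^0F^{-1}$ equals $c\,\mathcal G_*(y,\lambda)+O(1/\lambda)$. By Liouville's theorem it is $(c\,\mathcal G_*(y,\lambda))_+$. Setting $\lambda=0$ gives $\sum_{r\ge1}c_rG_{1+rk}=0$. By \eqref{flows}, the data are finite-gap.
\end{proof}

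\section{Concluding remarks}

The representation \eqref{V1}, \eqref{V2} rests on two facts. The Jacobian polynomial is a linear image of a rank one operator, and the pairing \eqref{pair} is invariant under the flow \eqref{R}. The first makes the higher flows local in the $u_i$, and the second makes them symmetries. For $N=2$ the construction recovers the spectral problem used in \cite{PBGP}. For $N\ge3$ the problem \eqref{Lax} has size $\lceil N/2\rceil+1$ and differs from the $N\times N$ problems of \cite{Po,PAPP2}.

The times $t_j$ have been used only formally. We do not claim that the Cauchy problems for the flows \eqref{flows} are well posed, and Propositions \ref{P3} and \ref{P4} do not need this. It would be interesting to find Poisson structures for these flows, and to follow the maps $\mathcal B_z$ through the points where $\kappa$ or the resultant of the two factors vanishes.

\begin{thebibliography}{99}

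\bibitem{ANP} H. Aratyn, E. Nissimov, S. Pacheva, Method of squared eigenfunction potentials in integrable hierarchies of KP type, Comm. Math. Phys. 193 (1998), 493--525.

\bibitem{BP} D. Blackmore, A. K. Prykarpatsky, The AKNS hierarchy integrability analysis revisited: the vertex operator approach and its Lie-algebraic structure, arXiv:1012.1024.

\bibitem{CKPP} A. Chern, F. Kn\"oppel, F. Pedit, U. Pinkall, Commuting Hamiltonian flows of curves in real space forms, arXiv:1809.01394.

\bibitem{Di} L. A. Dickey, Soliton Equations and Hamiltonian Systems, 2nd ed., World Scientific, 2003.

\bibitem{GTLF} B. Gao, K. Tian, Q. P. Liu, L. Feng, Conservation laws of the generalized Riemann equations at $N=2,3,4$, arXiv:1609.07825.

\bibitem{GPPP} J. Golenia, M. V. Pavlov, Z. Popowicz, A. K. Prykarpatsky, On a nonlocal Ostrovsky--Whitham type dynamical system, its Riemann type inhomogeneous regularizations and their integrability, SIGMA 6 (2010), 002.

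\bibitem{GZ} A. V. Gurevich, K. P. Zybin, Nondissipative gravitational turbulence, Sov. Phys. JETP 67 (1988), 1--12.

\bibitem{Kr} I. M. Krichever, General rational reductions of the KP hierarchy and their symmetries, Funct. Anal. Appl. 29 (1995), 75--80.

\bibitem{LP} J. Langer, R. Perline, Geometric realizations of Fordy--Kulish nonlinear Schr\"odinger systems, Pacific J. Math. 195 (2000), 157--178.

\bibitem{MV} P. W. Michor, C. Vizman, $n$-transitivity of certain diffeomorphism groups, Acta Math. Univ. Comenianae 63 (1994), 221--225.

\bibitem{Oe} W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I. Constrained KP flows, Physica A 195 (1993), 533--576.

\bibitem{Pav} M. V. Pavlov, The Gurevich--Zybin system, J. Phys. A 38 (2005), 3823--3840.

\bibitem{Po} Z. Popowicz, The matrix Lax representation of the generalized Riemann equations and its conservation laws, Phys. Lett. A 375 (2011), 3268--3272.

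\bibitem{PAPP} A. K. Prykarpatsky, O. D. Artemovych, Z. Popowicz, M. V. Pavlov, Differential-algebraic integrability analysis of the generalized Riemann type and Korteweg--de Vries hydrodynamical equations, J. Phys. A 43 (2010), 295205.

\bibitem{PAPP2} Y. A. Prykarpatsky, O. D. Artemovych, M. V. Pavlov, A. K. Prykarpatsky, The differential-algebraic and bi-Hamiltonian integrability analysis of the Riemann type hierarchy revisited, arXiv:1108.0878.

\bibitem{PBGP} Y. A. Prykarpatsky, D. Blackmore, J. Golenia, A. K. Prykarpatsky, A vertex operator representation of solutions to the Gurevich--Zybin hydrodynamical equation, arXiv:1105.4403.

\bibitem{Sch} M. U. Schmidt, Integrable systems and Riemann surfaces of infinite genus, Mem. Amer. Math. Soc. 122 (1996), no. 581.

\bibitem{Ve} V. E. Vekslerchik, Conservation laws for the nonlinear Schr\"odinger equation in Miwa variables, arXiv:nlin/0008034.

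\bibitem{Wh} G. B. Whitham, Linear and Nonlinear Waves, Wiley, 1974.

\end{thebibliography}

\end{document}
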